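\documentclass[oneside,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\def\R{\mathbb{R}}
\def\M{\mathcal{M}}
\def\Tc{\widehat{T}}

\title{Time and Complete Observables in Unimodular Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For spatially closed universes we construct countably many genuine Dirac observables which evolve in the four-volume time of unimodular gravity. Their values at one instant distinguish a space-time from every inequivalent one, unless it contains a totally geodesic null hypersurface of a special kind. No energy condition or restriction on the cosmological constant is needed. A single observer can read the time exactly when the observer's past light cone closes. Where the cones close over an interval of time, they give continuous observables which are complete for the vacuum theory.

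\medskip\noindent
{\bf Keywords}: Relativity, Unimodular gravity, Time, Dirac observables, Completeness
\end{abstract}

\newpage

\section{Introduction}

A canonical quantum theory of gravity needs a set of observables and a time in which they change. Both are already hard to find in the classical theory. In a closed universe the Hamiltonian of General Relativity is a sum of constraints, so a gauge invariant quantity does not evolve. It is also unclear whether there are enough definable invariant quantities to tell different solutions apart.

Unimodular gravity offers a time. In the formulations of Unruh \cite{Unruh} and of Henneaux and Teitelboim \cite{HT}, the cosmological constant is conjugate to a variable $T$ which measures elapsed four-volume. Kucha\v{r} \cite{Kuchar} objected that a value of $T$ labels an infinite class of hypersurfaces, so that a quantity measured `at time $T$' is ambiguous. Smolin \cite{Smolin} gave the conditions which an observable at a given unimodular time has to satisfy. Recent work on the quantum theory still leaves relational observables as a separate question \cite{AH}.

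Farajollahi \cite{F08,F04} proposed to remove the ambiguity with the past light cones of an observer, labelled by the volume clock. The resulting `evolving constants of motion' commute with the momentum constraints and the integrated Hamiltonian constraint. As is stated in \cite{F08}, they are not Dirac observables, because they do not commute with the local Hamiltonian constraints. Whether they determine the solution is not addressed there.

The second question is a serious one. Panagiotopoulos, Sparling and Christodoulou \cite{PSC} proved that General Relativity, taken over a rich enough collection of space-times, has no complete countable family of Borel observables. We show that for closed universes the unimodular clock removes this obstruction, outside an exceptional class defined by a geometric condition. To our knowledge this is the first completeness theorem for the observables of unimodular gravity without symmetry assumptions.

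Section two sets up the theory and its time variable. Section three discusses Dirac observables, and shows that without the clock they can be incomplete in a closed universe.

Section four contains the main result, Theorem 1, which gives a complete family of evolving Dirac observables. It also shows that the exceptional class cannot be dropped from that theorem. Section five returns to the single observer and constructs continuous observables from past light cones.

\section{Unimodular gravity and its time variable}

In units with $8\pi G=1$, the action of \cite{HT} is
\begin{equation}
\int\Big[\tfrac12R-\Lambda+\Lambda\nabla_\mu W^\mu+L(\psi)\Big]\sqrt{-g}\,d^4x ,
\end{equation}
where $\psi$ is a multiplet of scalar fields, possibly absent. Besides the Einstein and matter equations it gives
\begin{equation}\label{div}
\partial_\mu\Lambda=0,\qquad \nabla_\mu W^\mu=1 .
\end{equation}
The field $M^\mu$ of \cite{F08}, when its constant divergence is not zero, is a multiple of $W^\mu$.

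Let $\Sigma$ be a closed connected three-manifold, and let $\M=\R\times\Sigma$, with points $(t,y)$. A \emph{configuration} is a smooth triple $x=(g,\psi,W)$. Here $g$ is a Lorentzian metric for which $dt$ and $\partial_t$ are time-like, $\partial_t$ points to the future, $\psi$ takes values in $\R^m$, and $\nabla_\mu W^\mu=1$. No other field equation is imposed unless we say so. The space $X$ of configurations carries the topology of smooth convergence on compact sets.

The slices $\Sigma_c=\{t=c\}$ are Cauchy surfaces, and our Cauchy surfaces are always smooth and space-like. Every globally hyperbolic space-time with Cauchy surface $\Sigma$ has the above form, with any given Cauchy surface as $\Sigma_0$ \cite{BS}. Any compact connected space-like hypersurface in $\M$ is a Cauchy surface. Indeed, it projects to $\Sigma$ as a finite covering whose sheets are ordered by $t$. It is therefore a graph $t=u(y)$, which causal curves cross in one direction only.

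The unimodular time of a Cauchy surface $S$ with future unit normal $\nu$ is
\begin{equation}\label{T}
T(S)=-\int_S g(W,\nu)\,dA .
\end{equation}
By (\ref{div}), $T(S_2)-T(S_1)$ is the signed four-volume between the two surfaces. The values of $T$ fill an open interval $J(x)$. We shall use two further properties.

\begin{itemize}
\item[(T1)] Two Cauchy surfaces with the same value of $T$ intersect. Otherwise one lies to the future of the other, and they enclose a positive volume.
\item[(T2)] Write $\M'$ for $\M$ carrying a second configuration $x'$. If $e:\M'\to\M$ is an isometric embedding preserving time orientation, then $T(eS)-T'(S)$ is independent of $S$. This is because it is the flux of the divergence-free field $e^*W-W'$.
\end{itemize}

We call $x$ and $x'$ \emph{equivalent} if a diffeomorphism preserving time orientation carries $(g,\psi)$ to $(g',\psi')$ and $T$ to $T'$. This combines diffeomorphisms with the gauge transformations $W^\mu\to W^\mu+\nabla_\nu B^{\mu\nu}$, with $B$ antisymmetric.

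Let $\omega$ be a smooth density on $\Sigma$ of total mass one. Any metric can be given a clock with $T(\Sigma_0)=T_0$ by setting
\begin{equation}\label{W}
W=\frac{1}{\sqrt{-g}}\Big(T_0\,\omega+\int_0^t\sqrt{-g}\,dt'\Big)\partial_t .
\end{equation}
Adding $s\,\omega\,\partial_t/\sqrt{-g}$ to $W$ advances the clock by $s$. We denote the result by $x^s$; up to equivalence it does not depend on $\omega$.

In the Hamiltonian form of the vacuum theory, after solving $\partial_i\Lambda=0$, the variables are $(h_{ij},\pi^{ij},T,\Lambda)$, with \cite{HT}
\begin{equation}\label{constraints}
\{T,\Lambda\}=1,\qquad {\cal H}+\Lambda\sqrt h\approx0,\qquad {\cal H}_i\approx0 .
\end{equation}
Thus $\Lambda$ generates the flow $x\mapsto x^s$. Let $P$ be the space of smooth solutions of the constraints. Each point of $P$ has a maximal globally hyperbolic development, unique up to isometry \cite{CBG}, and (\ref{W}) makes it a configuration. Two points of $P$ are called equivalent if their developments are.

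We use Cauchy stability in the following form (\cite[\S7.6]{HE}, \cite[Ch.~15]{Ringstrom}; $\Lambda$ is a parameter in the reduced equations). If data converge smoothly, each region $|t|\le c$ of the limiting development eventually embeds in the other developments, respecting the initial surface, so that the metrics converge smoothly. Each continuity argument below involves only one such region. It therefore applies on $P$ as well as on $X$.

\section{Dirac observables in General Relativity}

By a \emph{Dirac observable} we mean a function which is constant on equivalence classes. The constraints, smeared with any lapse and shift, generate the change of the data under a displacement of the Cauchy surface. A Dirac observable $\Phi$ is constant under all such displacements. This is the integrated form of
\begin{equation}\label{dirac}
\{\Phi,({\cal H}+\Lambda\sqrt h)(y)\}\approx0,\qquad \{\Phi,{\cal H}_i(y)\}\approx0\qquad\text{for all }y\in\Sigma ,
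\end{equation}
and it makes sense even when $\Phi$ is not differentiable in other directions. A family of observables is \emph{complete} on a set of configurations if it separates the equivalence classes in that set.

The usual constructions are relational. One evaluates a field where reference fields take given values \cite{Rovelli,Dittrich,GHK}, and the result is defined where those fields are good coordinates. Khavkine \cite{Khavkine} constructed local observables which separate any two metrics that can be distinguished by curvature scalars, with a domain of definition depending on the pair. We want a single countable family, defined everywhere, which needs no reference matter.

The obstruction found in \cite{PSC} is ergodic, and it also occurs in closed universes. Take $\Lambda=1$ and two free complex scalar fields whose masses have an irrational ratio, and put
\begin{equation}\label{static}
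g=-dt^2+g_{S^3},\qquad \psi_a=m_a^{-1}e^{i(m_at+c_a)},\qquad a=1,2 .
\end{equation}
With $L=-\frac12\sum_a(|\nabla\psi_a|^2+m_a^2|\psi_a|^2)$ the energy density is $2$ and the pressure is $0$. These are the values required by the Einstein static universe of unit radius, so (\ref{static}) is a solution for all phases $(c_1,c_2)$.

In General Relativity, where there is no $T$, two of these solutions are equivalent exactly when their phases differ by a real multiple of $(m_1,m_2)$. This flow on the torus is ergodic, so each invariant Borel function is constant almost everywhere. Every orbit has measure zero. Hence no countable family of Borel observables of General Relativity is complete on these solutions.

The authors of \cite{PSC} ask about a weaker notion. For a Polish group $G$, a \emph{complete $G$-observable} is a Borel map into a Polish $G$-space, such that two space-times are equivalent exactly when their images lie in one orbit. Their problem, posed for metrics on $\R^4$, is to find which groups suffice for which collections of space-times. We shall obtain an answer with $G=\R$ for the closed case.

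\section{Constants of motion}

A value of $T$ does not select a hypersurface, so we use all the hypersurfaces which have that value.

Let $K=[-1,1]\times\Sigma$. A \emph{slab at time $\tau$} is a smooth embedding $f:K\to\M$ such that $f_*\partial_t$ is future time-like and $f(\Sigma_0)$ is space-like with $T(f(\Sigma_0))=\tau$. The pull-back $f^*(g,\psi)$ lies in the separable Fr\'echet space of smooth pairs on $K$ consisting of a symmetric tensor and an $\R^m$-valued function. Fix a metric $\rho$ for this space and a dense sequence $z_1,z_2,\dots$ in it. Define
\begin{equation}\label{O}
O_k(\tau;x)=\sup_f\ \exp\big[-\rho\big(f^*(g,\psi),z_k\big)\big],
\end{equation}
where $f$ runs over the slabs at time $\tau$, and put $O_k=0$ if there are none. Thus $O_k(\tau)$ measures how closely the universe at time $\tau$ can be matched to the fixed template $z_k$.

We call a configuration \emph{exceptional} if all of the following hold.
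\begin{itemize}
\item[(a)] It contains a smooth, achronal, totally geodesic null hypersurface $H$ which is a closed subset of $\M$.
\item[(b)] The fields $\psi$ and all scalar curvature invariants are constant along each generator of $H$.
\item[(c)] The future and the past of a Cauchy surface both have infinite volume.
\end{itemize}
Otherwise we call it \emph{regular}. De Sitter space is exceptional, with $H$ a cosmological horizon. The conditions are very restrictive.

\begin{proposition}
A configuration is regular in each of these cases:
\begin{enumerate}
\item the past or the future of a Cauchy surface has finite volume;
\item there is no inextendible achronal null geodesic;
\item the null generic condition holds;
\item it is a vacuum solution, with any $\Lambda$, and on some Cauchy surface the set where the Weyl tensor is algebraically special contains no closed two-surface.
\end{enumerate}
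Moreover, a residual set of metrics gives only regular configurations.
\end{proposition}

\begin{proof}
Case 1 contradicts (c). Suppose $H$ satisfies (a). Its generators are inextendible achronal null geodesics, which settles case 2. They cross every Cauchy surface $S$, so $H\cap S$ is a closed two-surface.

Let $\ell$ be the null tangent of $H$, and let $E_1,E_2$ be orthonormal tangent vectors. Since $H$ is totally geodesic, its tangent spaces are preserved by the curvature operators of tangent vectors. Hence
\begin{equation}\label{five}
R(\ell,E_a,E_b,\ell)=0,\qquad R(E_1,E_2,E_a,\ell)=0 .
\end{equation}
The first equations violate the null generic condition. In vacuum, (\ref{five}) says that $\ell$ is a repeated principal null direction. This settles cases 3 and 4.

Finally, (\ref{five}) consists of five independent linear conditions on the curvature, while null directions depend on two parameters. The two-jets of metrics admitting such a direction therefore form, in charts, a semialgebraic set of codimension at least three. By Thom's transversality theorem, for a residual set of metrics the corresponding points of $\M$ form a countable union of submanifolds of dimension at most one. Such a set cannot contain $H$.
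\end{proof}

Condition 4 can be checked on the initial data, since these determine the Weyl tensor on $\Sigma$.

\begin{theorem}
The functions (\ref{O}) have the following properties.
\begin{itemize}
\item[(i)] Each $O_k(\tau)$ is a lower semicontinuous Dirac observable on $X$ and on $P$.
\item[(ii)] Their evolution in $\tau$ is the flow generated by $-\Lambda$:
\begin{equation}\label{evol}
O_k(\tau+s;x)=O_k(\tau;x^{-s}).
\end{equation}
\item[(iii)] Let $x$ be regular and let $\tau\in J(x)$. If $x'$ is any configuration with $O_k(\tau;x')=O_k(\tau;x)$ for all $k$, then $x'$ is equivalent to $x$.
\end{itemize}
\end{theorem}

Part (iii) rests on a compactness property. A sequence of almost isometric maps can diverge by drifting in time or by unbounded boosts. The clock prevents the first, and the second produces the hypersurface $H$.

We shall repeatedly use a standard consequence of the inverse function theorem.
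\begin{itemize}
\item[(C)] Suppose $e_j\to e$ smoothly on compact sets, and $e$ is a local diffeomorphism. If $V$ is open, each point of $e(V)$ has a neighbourhood contained in $e_j(V)$ for all large $j$.
\end{itemize}

\begin{lemma}
Let $x$ be regular, let $x'$ be any configuration, and let $S'$ be a Cauchy surface of $\M'$. Let $e_j$ be embeddings into $\M$ of open sets which contain $S'$ and increase to $\M'$. Suppose that $(e_j)_*\partial_t$ is future time-like, that
\[
e_j^*(g,\psi)\to(g',\psi')
\]
smoothly on compact sets, and that each $e_j(S')$ is space-like with $T(e_j(S'))=\tau$. Then a subsequence converges smoothly on compact sets to an embedding $e:\M'\to\M$ with $e^*(g,\psi)=(g',\psi')$ and $T(e(S'))=\tau$.
\end{lemma}

\begin{proof}
Write $g_j=e_j^*g$.

\emph{Step 1: a bound at one point is enough.} Suppose that, along a subsequence, there are points $q_j$ such that $q_j$ and $e_j(q_j)$ stay in compact sets and $de_j(q_j)$ is bounded. We show that the conclusion follows.

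On the bundle of linear frames, the solder form and the Levi-Civita connection form make up a coframe. Declaring it orthonormal gives a Riemannian metric \cite{Schmidt}. Call these metrics $G$, $G_j$, $G'$ for $g$, $g_j$, $g'$. The lift $\hat e_j$ of $e_j$ is an isometric open embedding from $G_j$ to $G$, and $G_j\to G'$ on compact sets.

Every frame of $\M'$ has a relatively compact neighbourhood $V$ and a number $\epsilon>0$ with two properties, for large $j$. The $G_j$-diameter of $V$ is less than $\epsilon/3$, and the closed $2\epsilon$-balls about points of $V$ are compact subsets of the domain of $\hat e_j$. Paths of length less than $2\epsilon$ starting in $\hat e_j(V)$ then lift through $\hat e_j$. So the closed $\epsilon$-ball about any point of $\hat e_j(V)$ is compact.

Assume that $\hat e_j(v_j)$ stays in a compact set for some $v_j\in V$. Along any subsequence on which $\hat e_j(v_j)$ converges, all late sets $\hat e_j(V)$ lie in the $\epsilon$-ball about a single term $\hat e_{j_0}(v_{j_0})$. This ball is compact. It follows that the sets $\hat e_j(V)$ stay in a compact set.

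Our hypothesis supplies such frames $v_j$ over $q_j$, after passing to a subsequence; the determinant of $de_j(q_j)$ is bounded away from zero because $g_j\to g'$. Chains of overlapping neighbourhoods now spread the bound over a connected component of the frame bundle. Thus $e_j$ and $de_j$ are locally bounded on all of $\M'$. The transformation law
\[
\partial_\mu\partial_\nu e_j^\alpha=\Gamma[g_j]^\lambda_{\mu\nu}\,\partial_\lambda e_j^\alpha-\big(\Gamma[g]^\alpha_{\beta\gamma}\circ e_j\big)\,\partial_\mu e_j^\beta\,\partial_\nu e_j^\gamma
\]
bounds all higher derivatives. By the Arzel\`a--Ascoli theorem a subsequence converges to a map $e$ with $e^*(g,\psi)=(g',\psi')$. It is injective by (C), since the $e_j$ are, and $T(e(S'))=\tau$ by (\ref{T}).

\emph{Step 2: otherwise the slabs collapse onto an achronal set.} Suppose from now on that the hypothesis of Step 1 fails for every subsequence. We shall show that $x$ is exceptional.

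Write $S'$ as $\theta=0$, where $\theta=t-u(y)$. Choose $\delta>0$ so that $d\theta$ is time-like on $N=\{|\theta|\le\delta\}$ for $g'$, and hence for $g_j$ with $j$ large. On $e_j(N)$ put $\theta_j=\theta\circ e_j^{-1}$, and let $\nu_j$ be the future unit normal of its level sets. Fix a future unit time-like field $Z$ on $\M$, and define
\[
\cosh\beta_j=-g(\nu_j,Z),\qquad \gamma_j(v,v)=g(v,v)+2g(v,\nu_j)^2 ,
\]
with $\beta_j\ge0$. The Riemannian metrics $e_j^*\gamma_j$ converge on $N$, so a bound on $\beta_j$ over a compact subset of $\M$ is a bound on $de_j$. Therefore
\begin{equation}\label{boost}
\beta_j\to\infty\quad\text{uniformly on }C\cap e_j(N),\text{ for every compact }C\subset\M .
\end{equation}

Put $S_j=e_j(S')$. Pass to a subsequence for which the closed sets $S_j$ converge to a closed set $H$ in the sense of Kuratowski. This means that every point of $H$ is a limit of points $p_j\in S_j$, and that every accumulation point of such a sequence lies in $H$.

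Fix a Cauchy surface $S$ with $T(S)=\tau$. By (T1), every $S_j$ meets the compact set $S$, so $H$ is not empty. It is achronal, because the $S_j$ are achronal and the chronological relation is open. We claim that
\begin{equation}\label{collapse}
\text{every accumulation point of a sequence }p_j\in e_j(N)\text{ lies in }H .
\end{equation}
Indeed, $Z(\theta_j)=\cosh\beta_j/\alpha_j$, where the lapse $\alpha_j$ of $\theta_j$ is uniformly bounded. Let $p_j\to p$ along a subsequence, and follow the flow of $Z$ from $p_j$ in the direction in which $|\theta_j|$ decreases. The curve cannot leave $e_j(N)$ before reaching $S_j$. By (\ref{boost}), applied to a compact neighbourhood of $p$, it reaches $S_j$ in a parameter time tending to zero. Hence $p\in H$.

\emph{Step 3: properties (a) and (b).} Let $p\in H$ be the limit of $p_j=e_j(q_j)$, with $q_j\in S'$. At $p_j$ write
\[
\nu_j=\cosh\beta_j\,Z+\sinh\beta_j\,w_j,\qquad \ell_j=Z+w_j ,
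\]
where $w_j$ is a unit vector orthogonal to $Z$. Along a subsequence $q_j\to q$, and $\ell_j$ tends to a non-zero null vector $\ell$. If $b_j$ is orthogonal to $Z$ and $w_j$, and $v_j=a\ell_j+b_j$, then
\begin{equation}\label{small}
\gamma_j(v_j,v_j)=g(b_j,b_j)+2a^2e^{-2\beta_j}.
\end{equation}
So the preimage of $v_j$ under $de_j$ is uniformly small when $a$ and $b_j$ are small. The $g_j$-geodesic from $q_j$ with this velocity stays in $N$ for unit parameter time. Thus $\exp_{p_j}v_j\in e_j(N)$.

Every vector in $\ell^\perp$ is a limit of vectors $v_j$ of this form. By (\ref{collapse}), $\exp_pv\in H$ for all sufficiently small $v\in\ell^\perp$. These points form a smooth hypersurface transverse to $Z$, which meets every flow line of $Z$ near $p$. Since $H$ is achronal, it coincides with this hypersurface near $p$.

Hence $H$ is smooth, with the null tangent space $\ell^\perp$ at $p$, and geodesics tangent to $H$ at $p$ initially remain in $H$. As $p$ was arbitrary, (a) holds.

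Now take $b_j=0$. By (\ref{small}), the points $e_j^{-1}(\exp_{p_j}a\ell_j)$ tend to $q$ for each small $a$. Let $I$ be a component of $\psi$ or a scalar curvature invariant, and let $I'$ be the same quantity for $x'$. Then $I\circ e_j\to I'$ uniformly on $N$, and so $I(\exp_pa\ell)=I'(q)=I(p)$. This gives (b).

\emph{Step 4: property (c).} By (T1) choose $q_j\in S'$ with $e_j(q_j)\in S$. The $g_j$-chronological future of $q_j$ within $N$ has volume at least some $c>0$, independent of large $j$. Its image lies in $I^+(S)$.

On the other hand, $H$ has measure zero. By (\ref{collapse}), the volume of $C\cap e_j(N)$ therefore tends to zero for each compact $C$. So $I^+(S)\setminus C$ has volume at least $c$ for every compact $C$, and $I^+(S)$ has infinite volume. The same argument applies to $I^-(S)$.

Thus $x$ is exceptional, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem 1]
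An equivalence carries slabs at time $\tau$ to slabs at time $\tau$ with the same pull-backs, so $O_k(\tau)$ is a Dirac observable. A slab at time $\tau+s$ for $x$ is a slab at time $\tau$ for $x^{-s}$, which gives (ii).

For semicontinuity, let $x_j\to x$, and let $f$ be a slab of $x$ at time $\tau$. Its small translates in $t$ are slabs of $x$, and of $x_j$ for large $j$. Their clock readings increase strictly and continuously with the translation, and converge as $j\to\infty$. There are therefore translations tending to zero which make $f$ a slab of $x_j$ at time $\tau$. The pull-backs converge to $f^*(g,\psi)$. Taking the supremum over $f$ gives $\liminf O_k(\tau;x_j)\ge O_k(\tau;x)$, and (i) follows.

For (iii), let $A(x)$ be the set of pull-backs by slabs at time $\tau$. It is not empty, and $-\log O_k(\tau;x)$ is the distance from $z_k$ to $A(x)$. Since the $z_k$ are dense, the hypothesis says that $A(x)$ and $A(x')$ have the same closure. In particular $\M'$ has a Cauchy surface $S'=\{t=u(y)\}$ with $T'(S')=\tau$.

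The maps $f'_j(r,y)=(u(y)+jr,\,y)$ are slabs of $x'$ at time $\tau$, and their images exhaust $\M'$. Choose slabs $f_j$ of $x$ at time $\tau$ such that, for $e_j=f_j\circ(f'_j)^{-1}$, the pair $e_j^*(g,\psi)$ is within $1/j$ of $(g',\psi')$ in the $C^j$ norm on $f_j'(K)$. The Lemma gives an embedding $\iota:\M'\to\M$ which preserves the fields and the time orientation. By (T2) it preserves the time of every Cauchy surface. It remains to show that $\iota$ is onto.

Exchanging the two configurations gives embeddings $e'_j$, of open sets exhausting $\M$, into $\M'$. We apply the Lemma to $\iota\circ e'_j$, whose target is again the regular configuration $x$. A subsequence converges to an embedding $\chi:\M\to\M$ which preserves the fields, the time orientation and $T$.

The powers of $\chi$ also satisfy the hypotheses of the Lemma, so some subsequence $\chi^{n_i}$ converges to an embedding. Let $p\in\M$. By (C), for large $i<l$ there is a point $q$ with $\chi^{n_i}(p)=\chi^{n_l}(q)$. Injectivity gives $p=\chi^{n_l-n_i}(q)$, so $\chi$ is onto.

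Applying (C) to $\iota\circ e'_j\to\chi$, we see that every point of $\M$ lies in the image of some $\iota\circ e'_j$. Hence $\iota$ is onto, and it is an equivalence.
\end{proof}

The solutions (\ref{static}) are regular by case 2 of Proposition 1. They have no complete countable Borel family in General Relativity, but they have one in unimodular gravity. More generally, for regular closed universes the obstruction in General Relativity reduces to a single global translation of time.

\begin{corollary}
The regular pairs $(g,\psi)$, up to diffeomorphisms preserving time orientation, admit a complete $\R$-observable.
\end{corollary}

\begin{proof}
Use (\ref{W}) with $T_0=0$, and assign to $(g,\psi)$ the sequence of functions $\tau\mapsto O_k(\tau)$. Regard it as a point of the Polish space $L^1_{\rm loc}(\R)^{\mathbb N}$, on which $\R$ acts by translation. By (i) and (ii), $O_k$ is lower semicontinuous jointly in $x$ and $\tau$, so this map is Borel.

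By (T2), diffeomorphic pairs give sequences which differ by a translation. Conversely, suppose two sequences agree almost everywhere after a translation. After shifting one clock, they agree for all $k$ at some $\tau$ in the open interval $J(x)$, and (iii) applies.
\end{proof}

Regularity cannot be omitted from Theorem 1, even if the $O_k$ are replaced by other Borel observables. Take de Sitter space with a fixed $W$, and let $B$ be the unit time translation of a static patch. By (T2), the shift of $T$ is a homomorphism from the group of isometries preserving time orientation to $\R$. Since $B$ is conjugate to $B^{-1}$ by a rotation, $B$ preserves $T$.

Let $b\ge0$ be a bump function with a unique maximum at a point $p_0$ of the central geodesic of the patch. Take its support small enough to lie in the patch and to have disjoint translates under $B$. For $\sigma\in\{0,1\}^{\mathbb Z}$ put
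\begin{equation}
\psi_\sigma=\sum_{n\in\mathbb Z}\sigma_n\,b\circ B^{-n}.
\end{equation}
The sum is locally finite, and $\psi_\sigma$ depends continuously on $\sigma$. Shifted sequences give equivalent configurations. Conversely, an equivalence preserves the order and the time separations of the maxima $B^np_0$, so it shifts the sequence.

The shift is ergodic for the coin-tossing measure and has countable orbits. Hence no countable Borel family is complete on these configurations. The example adapts the shift construction of \cite{PSC}. It does not satisfy the field equations, and we leave open whether any exception is needed among vacuum solutions.

\section{Constants of motion on past light cones}

The supremum (\ref{O}) may involve regions which no one observer sees. We now ask what can be measured from a single causal past.

Say that the past light cone of $p$ is \emph{closed} if $I^-(p)$ contains a Cauchy surface $S$. In that case define
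\begin{equation}\label{That}
\Tc(p)=T(S)+{\rm Vol}\big(I^-(p)\cap I^+(S)\big).
\end{equation}
This is independent of $S$, and is the flux of $W$ through the cone $\partial I^-(p)$. It is the volume clock of \cite{F04,F08}, with its origin fixed by $T$, and is a variant of Geroch's volume time \cite{Geroch}. Events with closed cones form an open future set. On this set $\Tc$ increases strictly along future causal curves, since the past gains an open set.

\begin{proposition}
If the cone of $p$ is closed, then $\Tc(p)$ is determined by the fields on a compact part of $J^-(p)$, and $\Tc(p;x^s)=\Tc(p;x)+s$. If it is not closed, then for every $s$ and every compact $C\subset J^-(p)$, the configuration $x^s$ is equivalent to one that coincides with $x$ on $C$.
\end{proposition}

\begin{proof}
The first statement follows from (\ref{That}). If every line $\R\times\{y\}$ met the open past set $I^-(p)$, compactness of $\Sigma$ would put a whole slice in $I^-(p)$. So if the cone is not closed, some line $\R\times\{y_0\}$ misses $I^-(p)$. Being time-like, it also misses $J^-(p)$. Now advance the clock using a density $\omega$ supported so near $y_0$ that the change in $W$ vanishes on $C$.
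\end{proof}

An observer can thus read unimodular time precisely when the past cone closes.

Fix a width $\Delta>0$. Let $X_\tau$ be the set of configurations which have two Cauchy surfaces $S_-$ and $S_+$, consisting of events with closed cones, such that $\Tc<\tau-\Delta$ on $S_-$ and $\Tc>\tau$ on $S_+$. For such a configuration put
\begin{equation}
U_\tau=\{p:\ \tau-\Delta<\Tc(p)<\tau\}.
\end{equation}
By monotonicity, $U_\tau$ is causally convex and lies between $S_-$ and $S_+$.

Let $d$ be the Lorentzian distance. For a smooth compactly supported function $F$ on $(-\Delta,0)^n\times\R^{mn}\times\R^{n^2}$, define
\begin{equation}\label{Q}
Q_F(\tau)=\int_{U_\tau^n}F\Big(\big(\Tc(p_a)-\tau\big)_a,\ \big(\psi(p_a)\big)_a,\ \big(d(p_a,p_b)\big)_{a,b}\Big)\prod_{a=1}^n d{\rm vol}(p_a).
\end{equation}
Curvature scalars may be included among the $\psi$. The case $n=1$ is then the counterpart of the integrals in \cite{F08}. The difference is that we integrate over all events whose clocks lie in a given range, so no preferred world line or foliation remains.

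\begin{theorem}
The functions (\ref{Q}) have the following properties.
\begin{itemize}
\item[(i)] The set of pairs $(x,\tau)$ with $x\in X_\tau$ is open. On it, each $Q_F(\tau)$ is a continuous Dirac observable, is smooth in $\tau$, and obeys
\begin{equation}\label{heis}
\frac{d}{d\tau}Q_F(\tau)=\{Q_F(\tau),-\Lambda\}.
\end{equation}
The same holds on $P$.
\item[(ii)] Every observer whose past contains $U_\tau$ can evaluate $Q_F(\tau)$ from the fields in that past. If all past cones are closed, then for every event there are $\tau$ and $\Delta$ such that $x\in X_\tau$ and $U_\tau$ lies in the past of that event.
\item[(iii)] Countably many $Q_F(\tau)$ determine $(U_\tau,g,\psi,\Tc)$ up to isometry. They are complete on the open part of $P$ whose developments lie in $X_\tau$. In particular, that part of the reduced phase space is Hausdorff.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $x_j\to x$, $p_j\to p$ and $q_j\to q$, and work in a compact region between two slices. Time-like curves persist under small changes of the metric and the endpoints. So the chronological relation is open and $d$ is lower semicontinuous, jointly in the metric and the points. By compactness of Cauchy surfaces, having a closed cone is also an open condition.

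Conversely, suppose $q_j\ne p_j$ lies in the causal future of $p_j$ for the metric of $x_j$. Join them by a maximizing causal geodesic, whose initial velocity has unit length in a fixed Riemannian metric. A subsequence of these velocities converges to a causal vector. Its geodesic leaves the compact region in finite parameter time, so the parameter intervals are bounded. We obtain a causal geodesic from $p$ to $q$, possibly constant, with the limiting length. Thus the causal relation is closed and $d$ is jointly continuous.

It follows that the indicator functions of $I^-(p_j)$ converge to that of $I^-(p)$ off the set $\partial I^-(p)$, which has measure zero. Dominated convergence makes $\Tc$ jointly continuous in $x$ and $p$. The openness statement follows. So does the continuity of $Q_F$, because its integrand, extended by zero, is continuous on the compact region between $S_-$ and $S_+$.

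Every ingredient of (\ref{Q}) is preserved by equivalences. Smoothness in $\tau$ follows by differentiating $F$ under the integral. Finally $Q_F(\tau+s;x)=Q_F(\tau;x^{-s})$, and the derivative at $s=0$ is (\ref{heis}).

(ii) If $U_\tau\subset I^-(o)$, then $I^-(o)$ contains the causal past of every point of $U_\tau$. The fields in $I^-(o)$ therefore determine the set $U_\tau$, and the functions $\Tc$ and $d$ on it.

Suppose all cones are closed, and choose a slice $S_+\subset I^-(o)$. By (\ref{That}), $\min_{S_+}\Tc>\inf J(x)$. Choose $\tau-\Delta$ and $\tau$ strictly between these two values, and a slice $S_-$ with $T(S_-)<\tau-\Delta$. On $S_-$ we have $\Tc\le T(S_-)$. Hence $x\in X_\tau$, and $U_\tau$ lies to the past of $S_+$.

(iii) For each $n$ choose a countable uniformly dense set of functions $F$. Suppose the corresponding $Q_F(\tau)$ agree for $x,x'\in X_\tau$, and write $U$ and $U'$ for the two regions. The measures against which $F$ is integrated in (\ref{Q}) then agree for all $n$. For $n=1$ this shows that $U$ and $U'$ have equal volumes.

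Sample infinitely many independent points uniformly in each region. The two infinite arrays of values of $\Tc$, $\psi$ and $d$ have the same law. Almost every sample is dense. For each region, the arrays of dense samples form an analytic set, which is therefore measurable and has probability one. The two sets intersect, so there are dense sequences $p_a\in U$ and $p'_a\in U'$ with identical arrays.

Let $D$ be the closure of $\{(p_a,p'_a)\}$ in $U\times U'$. The sets on which $\Tc$ lies in a compact subinterval of $(\tau-\Delta,\tau)$ are compact, so $D$ projects onto both factors. By continuity, the relation $D$ preserves $\Tc$, $\psi$ and $d$.

If $(p,p')$ and $(p,p'')$ both lie in $D$, then $p'$ and $p''$ have the same chronological past in $U'$. Each is then in the causal past of the other, so $p'=p''$. The same holds with the factors exchanged. Thus $D$ is the graph of a bijection preserving $d$, and by causal convexity $d$ is the Lorentzian distance of the region itself. A distance-preserving bijection between strongly causal space-times is a smooth isometry (\cite{HKM}, \cite[Theorem 4.17]{BEE}). This proves the first assertion.

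The region $U$ is globally hyperbolic, and the level sets of $\Tc$ are compact and meet each inextendible causal curve once. So $U$ contains a compact smooth space-like hypersurface \cite{BS}, which is a Cauchy surface of $\M$. Its image is a Cauchy surface of $\M'$. For maximal vacuum developments the isometry therefore extends to the whole space-times \cite{CBG}.

By (T2) the extension shifts $T$, and hence $\Tc$, by a constant. This constant is zero, because $\Tc$ is preserved on $U$. So $x$ and $x'$ are equivalent. Finally, a space whose points are separated by continuous functions is Hausdorff.
\end{proof}

The vacuum sector in Theorem 2 is not empty. It contains the static flat three-torus, in which all past cones are closed, and hence all nearby vacuum data.

In summary, the volume clock of unimodular gravity carries Dirac observables which are invariant under all local deformations of the hypersurface and evolve with Hamiltonian $-\Lambda$. At any one instant they determine a regular closed universe. Where past light cones close over an interval of time, continuous observables determine the vacuum solution, and any observer whose past contains that interval can evaluate them. These results are classical. We have not shown that the observables are differentiable in all directions of the phase space, nor computed their brackets with one another.

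\section{Acknowledgement}

Several ideas are taken from earlier work. The light-cone clock is Farajollahi's \cite{F04,F08}, and the ergodic obstruction is that of \cite{PSC}. The use of intersecting hypersurfaces to prevent escape recalls the argument of Calabi and Markus \cite{CM}.

The appearance of totally geodesic null hypersurfaces from unbounded boosts is due to Zeghib \cite{Zeghib} for isometries of compact Lorentzian manifolds, and was extended to converging metrics by Mounoud \cite{Mounoud}. Garc\'{\i}a-Heveling and Zeghib \cite{GHZ} used frame bundles to prove that the isometry group acts properly on a causal space-time without observer horizons. The Lemma differs from that result in allowing approximate isometries and observer horizons, which the clock makes possible.

The sampling argument in Theorem 2(iii) follows the Gromov--Vershik method, developed for Lorentzian spaces by Braun and S\"amann \cite{BrS}; see also \cite{Bombelli}.

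\end{document}
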